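\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Sp}{\mathbb S_+^{d-1}}
\newcommand{\M}{\mathcal M_+}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\mathbf d}
\newcommand{\T}{\mathrm T}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Conditioned local limit theorems by reflection]{Conditioned local limit theorems for products of positive random matrices by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F05, 60J05. Secondary 60B20}
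\keywords{Positive random matrices, exit time, conditioned local limit theorem, reflection principle.}

\begin{abstract}
Let $g_1,g_2,\ldots$ be independent nonnegative random matrices with a common law, and kill the walk $y+\log|g_n\cdots g_1x|$ when it becomes negative. Grama and Xiao proved a local limit theorem for this walk which is uniform in the starting point and in the target interval. We give a short proof of their theorem. It goes directly from the ordinary local limit theorem to the conditioned one by reflection, and uses neither a conditioned central limit theorem nor a coupling with Brownian motion. A logarithmic moment of any order $2+\delta>2$ is enough, without the Furstenberg--Kesten condition. We also recover their upper bound of order $n^{-3/2}$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and motivation}
Fix $d\ge2$, write $|x|=\sum_i|x_i|$ for $x\in\R^d$, and let $\Sp=\{x\in\R_+^d:|x|=1\}$. Let $\M$ be the semigroup of $d\times d$ matrices with nonnegative entries and no zero row or column. It acts on $\Sp$ by $g\cdot x=gx/|gx|$. Given independent matrices $g_1,g_2,\ldots$ with law $\mu$ on $\M$, we put, for $x\in\Sp$ and $y\in\R$,
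\[
X_n^x=(g_n\cdots g_1)\cdot x,\qquad S_n^x=\log|g_n\cdots g_1x|,\qquad
\tau_{x,y}=\inf\{k\ge1:y+S_k^x<0\},
\]
with $X_0^x=x$ and $S_0^x=0$. The subject of this paper is the probability
\begin{equation}\label{local}
\P\big(y+S_n^x\in[z,z+\Delta],\ \tau_{x,y}>n\big),
\end{equation}
in which all the parameters are allowed to move with $n$.

For sums of independent variables, the behaviour of \eqref{local} was found by Caravenna \cite{Car}, Vatutin and Wachtel \cite{VW} and Doney \cite{Don}. Denisov and Wachtel \cite{DW} showed how to dispense with the Wiener--Hopf factorization. They prove a conditioned central limit theorem by coupling with Brownian motion, and then combine it with the ordinary local limit theorem; see \cite{DW26,PPS} for recent accounts. This scheme was carried over to finite Markov chains by Grama, Lauvergnat and Le Page \cite{GLL} and to invertible matrices by Grama, Quint and Xiao \cite{GQX}. For positive matrices, Pham \cite{Pham} obtained the integral theorems, and Peign\'e and Pham \cite{PP} obtained local ones under the Furstenberg--Kesten condition.

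Grama and Xiao \cite{GX}, using the heat kernel approximation of \cite{GX25}, found an asymptotic formula for \eqref{local} that is uniform in $x$, $y$, $z$ and $\Delta$. They assume either a third moment, or a moment of order $2+\delta$ together with the Furstenberg--Kesten condition. Our purpose is to give a simpler proof of this formula. The proof covers both cases at once, and shows that a moment of order $2+\delta$ alone suffices.

\subsection{Notations and conditions}
For $g\in\M$ let $\rho_g(x)=\log|gx|$, and define $N(g)\ge1$ by $\log N(g)=\sup_{x\in\Sp}|\rho_g(x)|$. The first two conditions concern contraction and moments.

\smallskip
\noindent\textbf{A1.} \emph{For some $n$, all entries of $g_n\cdots g_1$ are strictly positive with positive probability.}

\smallskip
\noindent\textbf{A2.} \emph{$\E(\log N(g_1))^{2+\delta}<\infty$ for some $\delta>0$.} Decreasing $\delta$, we always take $\delta\le1$.

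\smallskip
Under these conditions the following facts are classical \cite{Hen,HH08}. The chain $(X_n^x)$ has a unique invariant probability $\nu$. For every $x$, the ratio $S_n^x/n$ tends almost surely to $\lambda=\int\E S_1^{x'}\,\nu(dx')$, and $(S_n^x-n\lambda)/\sqrt n$ tends in law to a centred Gaussian with variance $\sigma^2=\lim n^{-1}\E(S_n^x-n\lambda)^2$.

\smallskip
\noindent\textbf{A3.} \emph{$\lambda=0$.}

\smallskip
Call $\mu$ \emph{arithmetic} if there are $t>0$, $\theta\in\R$ and a continuous $\varphi:\Sp\to\mathbb C$, of modulus one on $\supp\nu$, such that
\begin{equation}\label{arith}
e^{it\log|gx|}\varphi(g\cdot x)=e^{i\theta}\varphi(x),\qquad g\in\supp\mu,\quad x\in\supp\nu.
\end{equation}
By iteration, products of $n$ matrices then satisfy the same relation with $e^{in\theta}$. (In \cite{GX} the function $\varphi$ is printed as real valued, with no normalization. We read the definition in the usual way, as in \cite{PP}.)

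\smallskip
\noindent\textbf{A4.} \emph{$\mu$ is not arithmetic.}

\smallskip
This forces $\sigma>0$; see Section \ref{sec-mart}. The Furstenberg--Kesten condition \cite{FK}, which implies \textbf{A1}, is needed only in Theorem \ref{thm3}.

\smallskip
\noindent\textbf{A5.} \emph{For some $\varkappa>1$, almost surely $\max_{i,j}g_1^{i,j}\le\varkappa\min_{i,j}g_1^{i,j}$.}

\smallskip
As in \cite{GX}, let $\phi$ be the standard normal density and set
\[
\psi(y,z)=\phi(z-y)-\phi(z+y),\quad H(y)=\int_0^\infty\psi(y,z)\,dz,\quad
\ell(y,z)=\frac{\psi(y,z)}{H(y)},\quad L(y)=\frac{H(y)}y,
\]
the last two being extended to $y=0$ by continuity. Put
\[
V(x,y)=\lim_{n\to\infty}\E(y+S_n^x;\ \tau_{x,y}>n),\qquad
V_n(x,y)=V(x,y)\,L\Big(\frac y{\sigma\sqrt n}\Big).
\]
The existence of the limit is part of Lemma \ref{lem-exit}. Define $\tau^*_{x,y}$, $V^*$ and $V_n^*$ in the same way from the dual walk $S_n^{x,*}=-\log|g_n^\T\cdots g_1^\T x|$. The main term in our results is
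\[
q_n(z)=q_n(x,y,z)=\frac{V_n(x,y)}{\sigma^2n}\,\ell\Big(\frac y{\sigma\sqrt n},\frac z{\sigma\sqrt n}\Big),
\]
which is nonnegative for $z\ge0$. Finally, let
\[
\eta=\frac{\delta}{8(2+\delta)},\qquad
\langle F\rangle=\int_{\Sp\times\R}F(x,w)\,\nu(dx)\,dw .
\]
Positive constants $c$, $C$ may change from line to line. They never depend on $n$, $x$, $y$, $z$ or $\Delta$.

\subsection{Main results}
The first theorem contains both assertions of \cite[Theorem 1.1]{GX}.

\begin{theorem}\label{thm1}
Assume \textbf{A1}--\textbf{A4}. Fix $\Delta_0>0$ and $\beta\in(0,\eta/2)$. As $n\to\infty$, uniformly in $x\in\Sp$, $y\in\R$, $z\ge0$ and $\Delta\ge\Delta_0$,
\[
\P\big(y+S_n^x\in[z,z+\Delta],\ \tau_{x,y}>n\big)
=(1+o(1))\int_z^{z+\Delta}q_n(z')\,dz'+\Delta\,\frac{1+V_n(x,y)}n\,O(n^{-\beta}).
\]
\end{theorem}

The same argument handles target functions of the pair $(X_n^x,S_n^x)$.

\begin{theorem}\label{thm2}
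Assume \textbf{A1}--\textbf{A4} and fix $\beta\in(0,\eta/2)$. Let $F$ be a bounded Borel function on $\Sp\times\R$ with compact support, continuous $\nu\otimes\Leb$-almost everywhere. As $n\to\infty$, uniformly in $x\in\Sp$, $y\in\R$ and $z\ge0$,
\[
\E\big[F(X_n^x,y+S_n^x-z);\ \tau_{x,y}>n\big]
=\big(\langle F\rangle+o(1)\big)q_n(z)+\frac{1+V_n(x,y)}n\,O(n^{-\beta}).
\]
\end{theorem}

When $\langle F\rangle\ne0$, the Lipschitz bound \eqref{qlip} below turns this into the formula of \cite[Theorem 1.2]{GX}. Our preliminary lemmas also give \cite[Theorem 1.3]{GX} in a few lines.

\begin{theorem}\label{thm3}
Assume \textbf{A2}--\textbf{A5} and fix $\Delta_0>0$. For all $n\ge1$, $x,x'\in\Sp$, $y\in\R$, $z\ge0$ and $\Delta\ge\Delta_0$,
\[
\P\big(y+S_n^x\in[z,z+\Delta],\ \tau_{x,y}>n\big)
\le\frac{C\Delta}{n^{3/2}}\big(1+V_n(x,y)\big)\big(1+V_n^*(x',z+\Delta)\big).
\]
\end{theorem}

\subsection{Proof method}
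The proof in \cite{GX} rests on a conditioned central limit theorem with a polynomial rate, for whose proof it refers to the methods of \cite{GX21}. It then treats the upper and lower bounds separately. The lower bound requires Lipschitz estimates for killed expectations, and these cause the restriction $\delta\ge1$. We need none of these ingredients.

We first prove the local theorem with an \emph{absolute} error $O(n^{-1/2-\eta})$. To do so, we subtract from the target at $z$ a copy placed at $-z$. A killed path restarts near $0$, where the two copies cancel by the ordinary local limit theorem. Two situations escape this argument, and each has a quick remedy.
\begin{itemize}
\item The path may be killed shortly before time $n$. It then needs an unusual last block of matrices to reach $\pm z$. The value of that block does not affect the concentration bound for $S_n^x$, so we gain its probability as a factor.
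\item The target may be close to the barrier. Then only an upper bound is needed, and we obtain it by lowering the barrier.
\end{itemize}
An absolute error is too large when $y$ is small. We therefore apply the estimate after time $n^{1-\eta}$. This multiplies the error by the survival probability, and it brings the function $V$ into the main term.

Several ideas are borrowed. Denisov, Tarasov and Wachtel \cite{DTW} used the reflection identity to prove a Berry--Esseen bound for conditioned sums of independent variables. Waiting for a time $n^{1-\eta}$ comes from \cite{DW}, and comparing the survival probability with the mean of the killed walk comes from \cite{DSW}. Peign\'e and Pham \cite{PP} freeze a last block of matrices under \textbf{A5}. The martingale approximation is the one used in \cite{GLP,Pham,GX}. The spectral method is standard \cite{HH01,HH08}, and the passage from special test functions to general ones is that of Breiman \cite[Chapter 10]{Bre}.

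Apart from textbook results, we quote only the classical facts listed after \textbf{A2} and the contraction property recalled next. No result of \cite{GX} is used.

\section{Preliminary results}

Conditions \textbf{A1}--\textbf{A4} are in force from now on. When $x$ and $y$ are fixed, we write $X_n$, $S_n$, $\tau$ and $Y_n=y+S_n$.

\subsection{Contraction properties}
For $x,x'\in\Sp$ let $\mathfrak m(x,x')$ be the largest $s$ such that $sx'\le x$ coordinatewise, and let
\[
\dd(x,x')=\frac{1-\mathfrak m(x,x')\mathfrak m(x',x)}{1+\mathfrak m(x,x')\mathfrak m(x',x)}.
\]
By \cite[Proposition 3.1]{Hen}, $\dd$ is a metric bounded by $1$, and $|x-x'|\le2\dd(x,x')$. Moreover the $\dd$-Lipschitz constant of $x\mapsto g\cdot x$ satisfies $\Lip(g)\le1$ for all $g\in\M$, with strict inequality when all entries of $g$ are positive. The metric $\dd$ is separable, since it induces the usual topology on each open face of $\Sp$. Submultiplicativity and \textbf{A1} give $\E\Lip(g_n\cdots g_1)\le C\gamma^n$ for some $\gamma<1$.

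Let $\B$ be the Banach algebra of complex functions on $\Sp$ that are continuous in the usual topology and $\dd$-Lipschitz. Its norm $\|\varphi\|$ is the sum of $\|\varphi\|_\infty$ and the Lipschitz constant. Define
\[
P_t\varphi(x)=\E\big[e^{itS_1^x}\varphi(X_1^x)\big],\qquad P=P_0,
\]
so that $P_t^n\varphi(x)=\E[e^{itS_n^x}\varphi(X_n^x)]$. The contraction just obtained and the invariance of $\nu$ give
\begin{equation}\label{gap}
\|P^n\varphi-\nu(\varphi)\|\le C\gamma^n\|\varphi\|.
\end{equation}
Nonnegative matrices preserve coordinatewise inequalities. Hence
$|\rho_g(x)-\rho_g(x')|\le\log\frac{1+\dd(x,x')}{1-\dd(x,x')}\le3\dd(x,x')$ whenever $\dd(x,x')\le\frac12$. Using the supremum norm for the other pairs, we get, for every $g\in\M$,
\begin{equation}\label{cocycle}
\|\rho_g\|\le3+5\log N(g),\qquad \|e^{it\rho_g}\|\le5+3|t|.
\end{equation}
It is important that the second bound does not depend on $g$.

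\subsection{Martingale approximation and inequalities}\label{sec-mart}
The function $\bar\rho(x)=\E S_1^x$ belongs to $\B$ by \eqref{cocycle}, and $\nu(\bar\rho)=0$. By \eqref{gap}, the series $u=\sum_{n\ge0}P^n\bar\rho$ converges in $\B$ and solves $u-Pu=\bar\rho$. Therefore
\begin{equation}\label{mart}
M_n^x=S_n^x+u(X_n^x)-u(x)\quad\text{is a martingale.}
\end{equation}
Put $a=2\|u\|_\infty$. We have $|S_n^x-S_{n-1}^x|\le\log N(g_n)$, so the increments of $M_n^x$ have bounded conditional variances. Since $|gx|=\sum_ix_i|ge_i|$, the supremum of $|S_j^x|$ over $x$ is attained at a basis vector $e_i$. Doob's inequality for these $d$ starting points gives the first of the bounds
\begin{equation}\label{max}
\E\sup_{x}\max_{j\le n}|S_j^x|^2\le Cn,\qquad
\E\max_{j\le n}\log N(g_j)\le Cn^{1/(2+\delta)}=Cn^{1/2-4\eta}.
\end{equation}
The second follows from \textbf{A2} on bounding the $(2+\delta)$-th power of the maximum by a sum.

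From \eqref{gap} and \eqref{mart} we also get $\sigma^2=\int\E(M_1^x)^2\,\nu(dx)$. If this vanished, \eqref{arith} would hold with $t=1$, $\theta=0$ and $\varphi=e^{iu}$. Thus $\sigma>0$.

\subsection{A local limit theorem}
We begin with the usual spectral estimate, whose proof is included for completeness.

\begin{lemma}\label{lem-spec}
For each $T>0$ there are $c,C>0$ such that, for $|t|\le T$, $n\ge1$ and $\varphi\in\B$,
\[
\big\|P_t^n\varphi-\nu(\varphi)e^{-\sigma^2nt^2/2}\big\|_\infty\le Cn^{-\delta/2}e^{-cnt^2}\|\varphi\|.
\]
\end{lemma}

\begin{proof}
Apply Taylor's formula to $t\mapsto e^{it\rho_g}$ in the algebra $\B$. By \eqref{cocycle} and \textbf{A2}, the map $t\mapsto P_t$ is continuous in operator norm, and $P_t=P+tQ_1+t^2Q_2+O(|t|^{2+\delta})$ near $0$, with $Q_11=i\bar\rho$. By \eqref{gap}, $1$ is a simple eigenvalue of $P$ and the rest of the spectrum lies in a smaller disc. Such an eigenvalue and its projection depend analytically on the operator (see \cite{Kato}). So there is $t_0>0$ such that, for $|t|\le t_0$,
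\[
P_t^n\varphi=\lambda_t^n\big(\nu(\varphi)+O(|t|\,\|\varphi\|)\big)+O(e^{-cn}\|\varphi\|),\qquad
\lambda_t=1+it\nu(\bar\rho)-\tfrac12st^2+O(|t|^{2+\delta}).
\]
Here $\nu(\bar\rho)=0$. Thus $P^n_{t/\sqrt n}1\to e^{-st^2/2}$, and the central limit theorem gives $s=\sigma^2$. For $t_0$ small, it follows that $|\lambda_t|\le e^{-ct^2}$ and $|\lambda_t^n-e^{-\sigma^2nt^2/2}|\le Cn|t|^{2+\delta}e^{-cnt^2}$. This proves the lemma for $|t|\le t_0$, after decreasing $c$.

By continuity and compactness, it remains to show that $P_t$ has spectral radius less than $1$ for each $t\ne0$. By conjugation we may take $t>0$. From \eqref{cocycle},
\begin{equation}\label{DF}
\|P_t^n\varphi\|\le C\gamma^n\|\varphi\|+(5+3t)\|\varphi\|_\infty,
\end{equation}
so the radius is at most $1$. Suppose that it equals $1$. Boundary points of the spectrum are approximate eigenvalues, so there are $\theta$ and $\varphi_j$ with $\|\varphi_j\|=1$ and $\|P_t\varphi_j-e^{i\theta}\varphi_j\|\to0$. By \eqref{DF}, $\liminf\|\varphi_j\|_\infty>0$. By equicontinuity and separability, we may assume that $\varphi_j$ converges pointwise. For fixed $n$, as $j,k\to\infty$, \eqref{gap} gives
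\[
\|\varphi_j-\varphi_k\|_\infty\le\big\|P^n|\varphi_j-\varphi_k|\big\|_\infty+o(1)
\le\nu(|\varphi_j-\varphi_k|)+C\gamma^n+o(1).
\]
Hence the convergence is uniform, and the limit is a nonzero $\varphi\in\B$ with $P_t\varphi=e^{i\theta}\varphi$. Normalize it by $\|\varphi\|_\infty=1$. Since $|\varphi|\le P^n|\varphi|\to\nu(|\varphi|)$, we have $|\varphi|=1$ on $\supp\nu$. At a point of $\supp\nu$, the identity $P_t\varphi=e^{i\theta}\varphi$ is then a case of equality in the triangle inequality. This yields \eqref{arith}, contrary to \textbf{A4}.
\end{proof}

We shall work with the weight
\[
h(w)=\frac{w-\sin w}{w^3}=\int_\R\chi(t)e^{itw}\,dt,\qquad \chi(t)=\tfrac14\max(1-|t|,0)^2.
\]
It is continuous, strictly positive and comparable to $(1+w^2)^{-1}$. A \emph{test function} is a function
\[
f(x,w)=e^{i\langle\xi,x\rangle+ibw}\,h(w),\qquad \xi\in\R^d,\quad b\in\R.
\]
Thus $|f|=h$, and $h$ itself is a test function. Constants may depend on $\xi$ and $b$. Let $\phi_n$ be the centred normal density with variance $\sigma^2n$.

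\begin{lemma}\label{lem-llt}
For each test function $f$, uniformly in $x\in\Sp$, $w\in\R$ and $n\ge1$,
\[
\E f(X_n^x,w+S_n^x)=\langle f\rangle\,\phi_n(w)+O(n^{-(1+\delta)/2}).
\]
\end{lemma}

\begin{proof}
With $\varphi(x)=e^{i\langle\xi,x\rangle}\in\B$, the left side is $\int\chi(t-b)e^{itw}P_t^n\varphi(x)\,dt$. By Lemma \ref{lem-spec}, replacing $P_t^n\varphi$ by $\nu(\varphi)e^{-\sigma^2nt^2/2}$ costs $O(n^{-(1+\delta)/2})$. Since $\chi$ is Lipschitz and even, then replacing $\chi(t-b)$ by $\chi(b)$ costs $O(n^{-1})$. What remains is $2\pi\chi(b)\nu(\varphi)\phi_n(w)=\langle f\rangle\phi_n(w)$.
\end{proof}

The next lemma says that one free block of matrices spreads out $S_n^x$, whatever is prescribed before and after it.

\begin{lemma}\label{lem-block}
Let $0\le j<k\le n$, and let $A$ be an event determined by the matrices $g_i$ with $i\notin(j,k]$. For all $x\in\Sp$, $w\in\R$ and all intervals $I$,
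\[
\E[h(w+S_n^x);\ A]\le\frac{C\,\P(A)}{\sqrt{k-j}},\qquad
\P(S_n^x\in I,\ A)\le\frac{C(1+|I|)\,\P(A)}{\sqrt{k-j}}.
\]
\end{lemma}

\begin{proof}
Condition on the matrices outside the block, and let $G=g_n\cdots g_{k+1}$ (the identity if $k=n$). As $S_n^x=S_k^x+\rho_G(X_k^x)$, the conditional mean of $h(w+S_n^x)$ is
\[
\int\chi(t)\,e^{it(w+S_j^x)}\,P_t^{k-j}\big(e^{it\rho_G}\big)(X_j^x)\,dt .
\]
By \eqref{cocycle} and Lemma \ref{lem-spec}, this is at most $C\int e^{-c(k-j)t^2}dt$, whatever $G$ is. The second bound follows on covering $I$ by unit intervals.
\end{proof}

\subsection{The exit time and the harmonic function}
Write $y^+=\max(y,0)$ and
\[
p_n=\P(\tau>n),\qquad v_n=\E(Y_n;\ \tau>n),\qquad W_n=\min(1+y^+,\sqrt n).
\]

\begin{lemma}\label{lem-exit}
The limit $V(x,y)=\lim v_n$ exists. For all $x\in\Sp$, $y\in\R$ and $n\ge1$,
\begin{gather}
p_n\le\frac{CW_n}{\sqrt n},\qquad |v_n-V(x,y)|\le\frac{C(1+y^+)}{n^{4\eta}},\qquad
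\E(S_n^2;\ \tau>n)\le C(1+y^+)\sqrt n,\label{exit}\\
(y-a)^+\le V(x,y)\le C(1+y^+),\qquad cW_n\le1+V_n(x,y)\le CW_n.\label{Vn}
\end{gather}
\end{lemma}

\begin{proof}
Put $s_n=\sqrt n\,p_n$ and let $n\le n'\le2n$. Optional stopping in \eqref{mart} gives
\[
\big|v_{n'}-v_n+\E(Y_\tau;\ n<\tau\le n')\big|\le ap_n.
\]
On $\{n<\tau\le n'\}$ we have $|Y_\tau|\le\max_{n<j\le2n}\log N(g_j)$, and this maximum is independent of $\{\tau>n\}$. So \eqref{max} gives a constant $C_1$ with
\begin{equation}\label{rec1}
|v_{n'}-v_n|\le C_1n^{-4\eta}s_n.
\end{equation}
Next split $\{\tau>2n\}$ according to whether $Y_{2n}\le\varepsilon\sqrt n$. Lemma \ref{lem-block}, with the block $(n,2n]$, and Markov's inequality give
\[
p_{2n}\le C(\varepsilon+n^{-1/2})p_n+\frac{v_{2n}}{\varepsilon\sqrt n}.
\]
Fix $\varepsilon$ small and bound $v_{2n}$ by \eqref{rec1}. We obtain $n_0$ and $C_2$, independent of $x$ and $y$, such that
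\begin{equation}\label{rec2}
s_{2n}\le\tfrac12s_n+C_2v_n,\qquad n\ge n_0.
\end{equation}
By \eqref{rec1} and \eqref{rec2}, the quantity $U_n=v_n+2C_1n^{-4\eta}s_n$ satisfies $U_{2n}\le(1+2C_1C_2n^{-4\eta})U_n$. Along $n=2^jn_0$ the product of these factors converges, and $U_{n_0}\le C(1+y^+)$. Hence $v_n\le C(1+y^+)$ along this sequence, and by \eqref{rec2} the same holds for $s_n$. Since $p_n$ decreases, $s_n\le C(1+y^+)$ for all $n$. Together with $p_n\le1$, this is the first bound in \eqref{exit}.

Summing \eqref{rec1} over dyadic scales gives the existence of $V$, the second bound in \eqref{exit} and $V\le C(1+y^+)$. For the third bound in \eqref{exit},
\[
\E(S_n^2;\ \tau>n)\le2a^2+2\E M_{n\wedge\tau}^2\le C\,\E(n\wedge\tau)=C\sum_{j<n}p_j\le C(1+y^+)\sqrt n.
\]
Since $Y_\tau<0$, we have $v_n\ge\E Y_{n\wedge\tau}\ge y-a$, and clearly $v_n\ge0$. The last assertion follows from the bounds on $V$, because $L(y)$ is comparable to $\min(1,1/|y|)$.
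\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

\subsection{A non-asymptotic conditioned local limit theorem}
Both theorems will follow from the next estimate.

\begin{theorem}\label{thm-test}
For each test function $f$, and all $n\ge1$, $x\in\Sp$, $y\in\R$ and $z\ge0$,
\[
\big|\E[f(X_n,Y_n-z);\ \tau>n]-\langle f\rangle\,q_n(z)\big|\le CW_n\,n^{-1-\eta/2}.
\]
\end{theorem}

Write the heat kernel of the half-line as
\[
K_n(y,z)=\phi_n(z-y)-\phi_n(z+y)=yJ_n(y,z),\qquad J_n(y,z)=-\int_{-1}^1\phi_n'(z+sy)\,ds.
\]
Unwinding the definitions, $q_n(z)=V(x,y)J_n(y,z)$. The $j$-th derivative of $\phi_n$ is $O(n^{-(j+1)/2})$, and $K_n$ is symmetric, so
\begin{equation}\label{K}
|K_n(y,z)|\le\frac{C\min(|y|,|z|)}n,\qquad |\partial_yK_n|+|J_n|\le\frac Cn,\qquad |\partial_yJ_n|\le\frac C{n^{3/2}}.
\end{equation}
Use the integral formula for $J_n$ when $y\le\sqrt n$, and $J_n=K_n/y$ when $y>\sqrt n$. This gives
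\begin{equation}\label{J}
(1+y^+)|J_n(y,z)|\le CW_nn^{-1},\qquad (1+y^+)|\partial_zJ_n(y,z)|\le CW_nn^{-3/2}.
\end{equation}
In particular, by \eqref{Vn},
\begin{equation}\label{qlip}
|q_n(z)-q_n(z')|\le CW_nn^{-3/2}|z-z'|.
\end{equation}

\subsection{The reflection estimate}

\begin{proposition}\label{prop-refl}
For each test function $f$, uniformly in $x\in\Sp$, $y\ge0$, $z\ge0$ and $n\ge1$,
\[
\E[f(X_n,Y_n-z);\ \tau>n]=\langle f\rangle K_n(y,z)+O(n^{-1/2-\eta}).
\]
\end{proposition}

\begin{proof}
We may take $n$ large. Put $r=n^{1/2-\eta}$ and $m=\lceil n^{1-3\eta}\rceil\le n/2$. Assume first that $z\ge r$, and let
\[
f_z(x,w)=f(x,w-z)-f(x,w+z).
\]
Lemma \ref{lem-llt} gives, for all $x'\in\Sp$, $w\in\R$ and $j\ge1$,
\begin{equation}\label{free}
\E f_z(X_j^{x'},w+S_j^{x'})=\langle f\rangle K_j(w,z)+O(j^{-(1+\delta)/2}).
\end{equation}
On $\{\tau>n\}$ the mirror term is at most $h(Y_n+z)\le Cr^{-2}\le Cn^{-1/2-\eta}$ in modulus. In view of \eqref{free} with $j=n$, it is therefore enough to show that
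\[
\E[f_z(X_n,Y_n);\ \tau\le n]=O(n^{-1/2-\eta}).
\]

\emph{Early exit: $\tau\le n-m$.} Apply the strong Markov property at $\tau$, then \eqref{free} with $j=n-\tau\ge m$ and $w=Y_\tau$, and then \eqref{K}. Since $|Y_\tau|\le\max_{i\le n}\log N(g_i)$, the bound \eqref{max} gives
\[
\big|\E[f_z(X_n,Y_n);\ \tau\le n-m]\big|\le\frac{Cn^{1/2-4\eta}}m+\frac C{m^{(1+\delta)/2}}\le Cn^{-1/2-\eta}.
\]
In the last step we used $\eta\le\delta/16$.

\emph{Late exit: $n-m<\tau\le n$.} Consider the event
\[
A=\Big\{\sup_{x'\in\Sp}\ \max_{n-m<j\le n}\big|\log|g_j\cdots g_{n-m+1}x'|\big|>r/4\Big\}.
\]
It depends only on the last $m$ matrices, and $\P(A)\le Cm/r^2\le Cn^{-\eta}$ by \eqref{max}. Outside $A$, the walk stays within $r/4$ of $Y_{n-m}$ until time $n$. A late exit then forces $0\le Y_{n-m}<r/4$, so that $|Y_n|\le r/2$ and $|f_z(X_n,Y_n)|\le Cr^{-2}$. On $A$ we use Lemma \ref{lem-block} with the block $(0,n-m]$. Altogether,
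\[
\E\big[|f_z(X_n,Y_n)|;\ n-m<\tau\le n\big]\le Cr^{-2}+\E[h(Y_n-z)+h(Y_n+z);\ A]\le Cn^{-1/2-\eta}.
\]
This proves the proposition for $z\ge r$.

\emph{Targets near the barrier: $0\le z<r$.} Here $|K_n(y,z)|\le Cr/n=Cn^{-1/2-\eta}$, so only an upper bound is needed. We have $\tau_{x,y}\le\tau_{x,y+r}$. The case already proved, applied to $h$, $y+r$ and $z+r$, yields
\begin{align*}
\E[h(y+S_n-z);\ \tau_{x,y}>n]
&\le\E\big[h\big(y+r+S_n-(z+r)\big);\ \tau_{x,y+r}>n\big]\\
&\le CK_n(y+r,z+r)+Cn^{-1/2-\eta}\le Cn^{-1/2-\eta}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm-test}}
We may again take $n$ large. Put $k=\lceil n^{1-\eta}\rceil\le n/2$. Apply the Markov property at time $k$, and Proposition \ref{prop-refl} to the remaining $n-k$ steps. The heat equation gives $|K_{n-k}-K_n|\le Ckn^{-3/2}\le Cn^{-1/2-\eta}$, so
\[
\E[f(X_n,Y_n-z);\ \tau>n]=\langle f\rangle\,\E[K_n(Y_k,z);\ \tau>k]+O(p_kn^{-1/2-\eta}).
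\]
By \eqref{exit}, $p_k\le CW_nn^{-1/2+\eta/2}$. The error is thus $O(W_nn^{-1-\eta/2})$.

Next we replace $K_n(Y_k,z)$ by $Y_kJ_n(y,z)$. Denote the difference by $D$. If $y\le\sqrt n$, write $D=Y_k\big(J_n(Y_k,z)-J_n(y,z)\big)$. On $\{\tau>k\}$ we have $0\le Y_k\le y^++|S_k|$, so \eqref{K}, \eqref{max} and \eqref{exit} give
\[
\E(|D|;\ \tau>k)\le Cn^{-3/2}\,\E\big(y^+|S_k|+S_k^2;\ \tau>k\big)\le C(1+y^+)\sqrt k\,n^{-3/2}.
\]
If $y>\sqrt n$, write $D=K_n(Y_k,z)-K_n(y,z)-S_kJ_n(y,z)$, so that $\E|D|\le C\,\E|S_k|/n\le C\sqrt k/n$. In both cases the cost is at most $CW_n\sqrt k\,n^{-3/2}\le CW_nn^{-1-\eta/2}$.

We are left with $\langle f\rangle v_kJ_n(y,z)$. By \eqref{exit} and \eqref{J},
\[
|v_kJ_n(y,z)-q_n(z)|=|v_k-V(x,y)|\,|J_n(y,z)|\le CW_nn^{-1}k^{-4\eta}\le CW_nn^{-1-\eta/2}.
\]
This completes the proof. \qed

\subsection{From test functions to general targets}
\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
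Put $\varepsilon_n=W_nn^{-1-\beta}$. Let the parameters $x$, $y$ and $z\ge0$ depend on $n$ in an arbitrary way, and define positive measures on $\Sp\times\R\subset\R^{d+1}$ by
\[
\Lambda_n(F)=\frac{\E[F(X_n,Y_n-z);\ \tau>n]}{q_n(z)+\varepsilon_n}.
\]
Take any subsequence along which $q_n(z)/(q_n(z)+\varepsilon_n)$ has a limit $s\in[0,1]$. As $\beta<\eta/2$, Theorem \ref{thm-test} gives $\Lambda_n(f)\to s\langle f\rangle$ for every test function $f$. This says that the Fourier transforms of the finite measures $h\Lambda_n$ converge pointwise to that of $s\,\nu(dx)h(w)\,dw$. By L\'evy's continuity theorem, these measures converge weakly.

Since $h$ is continuous and positive, $\Lambda_n(F)\to s\langle F\rangle$ for every $F$ as in Theorem \ref{thm2}. Likewise $\Lambda_n(\Sp\times I)\to s|I|$. This convergence is uniform over intervals $I\subset[0,2\Delta_0]$, because Lebesgue measure has no atoms. The parameters were arbitrary, and every subsequence has a further subsequence of the above kind. Therefore, uniformly in $x$, $y$, $z\ge0$ and $I\subset[0,2\Delta_0]$,
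\begin{align}
\E[F(X_n,Y_n-z);\ \tau>n]&=\langle F\rangle\,q_n(z)+o\big(q_n(z)+\varepsilon_n\big),\notag\\
\P(Y_n\in z+I,\ \tau>n)&=|I|\,q_n(z)+o\big(q_n(z)+\varepsilon_n\big).\label{cell}
\end{align}
By \eqref{Vn}, the first line proves Theorem \ref{thm2}.

For Theorem \ref{thm1}, cut $[z,z+\Delta]$ into at most $\Delta/\Delta_0$ disjoint intervals with lengths in $[\Delta_0,2\Delta_0]$. By \eqref{cell} and \eqref{qlip}, each such interval $I'$ satisfies
\[
\P(Y_n\in I',\ \tau>n)=(1+o(1))\int_{I'}q_n(z')\,dz'+O(\varepsilon_n),
\]
uniformly. Since $q_n\ge0$ on $\R_+$, we may add these formulas, and \eqref{Vn} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

Assume \textbf{A5}. In a product $G$ of matrices $g_i$, changing the row index of an entry affects only the leftmost factor, and changing the column index affects only the rightmost one. Any two entries of $G$ are therefore within a factor $\varkappa^2$ of each other, as observed in \cite{FK}. Consequently
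\begin{equation}\label{dual}
\big|\log|Gx|-\log|G^\T x'|\big|\le2\log\varkappa,\qquad x,x'\in\Sp.
\end{equation}

Lemma \ref{lem-exit} then holds for the dual walk too. Indeed, its proof uses only \eqref{mart}, \eqref{max}, the Markov property and the bound $\sup_x\P(S_n^x\in I)\le C(1+|I|)/\sqrt n$, and none of these depends on the sign of the walk. The law of $g_1^\T$ satisfies \textbf{A1}--\textbf{A3} by \eqref{dual}, which gives \eqref{mart} and \eqref{max}. The last bound holds because $S_n^{x',*}$ is within $2\log\varkappa$ of $-\log|g_1\cdots g_nx|$, which has the law of $-S_n^x$.

We may suppose $n\ge3$. Put $k=\lfloor n/3\rfloor$ and $w=z+\Delta+2\log\varkappa$. On the event in \eqref{local} we have $S_n-S_{n-j}\le z+\Delta$ for $1\le j\le k$. By \eqref{dual}, this implies the event
\[
A=\big\{w-\log|g_{n-j+1}^\T\cdots g_n^\T x'|\ge0\ \text{ for }1\le j\le k\big\}.
\]
It depends only on the last $k$ matrices, and $\P(A)=\P(\tau^*_{x',w}>k)$. Apply Lemma \ref{lem-block} to the event $\{\tau>k\}\cap A$ and the block $(k,n-k]$, and then \eqref{exit} to both walks. We find that \eqref{local} is at most
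\[
\frac{C(1+\Delta)}{\sqrt n}\,p_k\,\P(\tau^*_{x',w}>k)\le\frac{C\Delta}{n^{3/2}}\,W_n\min(1+z+\Delta,\sqrt n).
\]
The theorem follows from \eqref{Vn} for $V_n$ and for $V_n^*$. \qed

\end{document}
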